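\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Matrix Hellinger barycentres]{Optimal rates of convergence to matrix Hellinger barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barycentre of positive definite matrices with respect to a matrix Hellinger distance solves an equation $X=F(X)$. We show that the iterates of $F$ converge to it from every initial point, and we find the worst rate of convergence for data with condition number $\kappa$. For the family that passes through the log Euclidean ($p=0$), Hellinger ($p=1$) and Bures-Wasserstein ($p=2$) distances, this rate is exactly $1-(\kappa^{p/4}+\kappa^{-p/4})^{-1}$ when $0\le p\le2$. For $p>2$ the barycentre need not be unique. For the distance built from the Pusz-Woronowicz mean the rate is $1-\Theta(\kappa^{-2/3})$. We also prove a sharp strong convexity theorem for these distances, and error bounds that do not involve the dimension. One consequence is an explicit iteration for the Wasserstein mean whose error contracts by the factor $1-\kappa^{-1/2}$ at every step.
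\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\ldots,a_m$ be positive numbers, and let $w_1,\ldots,w_m$ be positive weights with sum $1$. The mean squared Hellinger distance $\sum w_j(\sqrt x-\sqrt{a_j})^2$ is least at the positive solution of $x=\sum w_j\sqrt{xa_j}$. Iterating the right-hand side leads to this solution, and each step halves the error in $\log x$. Our subject is the matrix form of this observation.

Write $\PP$ for the cone of $n\times n$ complex positive definite matrices, $\langle X,Y\rangle=\tr X^*Y$, and $\|\cdot\|_2$ for the corresponding norm. Each version $\cG$ of the geometric mean gives a distance $d$ by
\[
d^2(X,A)=\tr(X+A)-2\tr\cG(X,A).
\]
Bhatia, Gaubert and Jain \cite{bgj} considered four such distances $d_1,\ldots,d_4$. Three of them belong to the family $h_p$ obtained from
\[
\cG_p(X,A)=(X^{p/4}A^{p/2}X^{p/4})^{1/p},\qquad
\cG_0(X,A)=\exp\Big(\frac{\log X+\log A}{2}\Big);
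\]
see \cite{dlvv,km}. Here $\cG_p\to\cG_0$ locally uniformly as $p\to0^+$. We have $h_0=d_4$ and $h_1(X,A)=d_1(X,A)=\|X^{1/2}-A^{1/2}\|_2$, while $h_2=d_2$ is the Bures-Wasserstein metric. The remaining distance $d_3$ comes from the Pusz-Woronowicz mean
\[
X\#A=X^{1/2}(X^{-1/2}AX^{-1/2})^{1/2}X^{1/2}.
\]
Unless something else is said, $d$ will stand for $d_3$ or for any $h_p$ with $0\le p\le2$.

Fix $0<\alpha\le\beta$, put $\kappa=\beta/\alpha$, and let $A_1,\ldots,A_m$ lie in
\[
\cK=\{X:\alpha I\le X\le\beta I\}.
\]
Their {\it barycentre} $X_*$ is the minimiser on $\PP$ of
\[
f(X)=\sum_{j=1}^m w_jd^2(X,A_j).
\]
The main theorems of \cite{bgj} say that $d_3^2$ and $d_4^2$ are divergences, strictly convex in each variable, and that $X_*$ is the unique fixed point of a map $F$. For $h_p$ and for $d_3$ this map is, respectively,
\begin{align}
F(X)&=\sum_{j=1}^m w_j\cG_p(X,A_j),\label{Fp}\\
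F(X)&=\Big[\frac2\pi\sum_{j=1}^m w_j\int_0^\infty(\lambda X^{-1}+A_j^{-1})^{-2}\sqrt\lambda\,d\lambda\Big]^{1/2}.\label{F3}
\end{align}
In \cite{bgj} the fixed point is supplied by Brouwer's theorem, which says nothing about the sequence $X_{k+1}=F(X_k)$.

Our results are as follows. First, strict convexity can be replaced by a sharp comparison: if $A\ge\alpha I$, then $d^2(X,A)-d^2(X,\alpha I)$ is convex in $X$ (Theorem \ref{convex}). Second, $X_k\to X_*$ for every $X_0\in\PP$, and on $\cK$
\begin{equation}
f(F(X))-f(X_*)\le\Big(1-\frac1{4\kappa}\Big)\big(f(X)-f(X_*)\big)\label{global}
\end{equation}
(Theorem \ref{conv}). Our principal result, Theorem \ref{main}, gives the asymptotic rate. We have $\|X_k-X_*\|_2=O(\rho^k)$, where
\begin{equation}
\rho=1-\frac1{\kappa^{p/4}+\kappa^{-p/4}}\quad\text{for }h_p,\qquad
\rho=1-\frac1{6\kappa^{2/3}}\quad\text{for }d_3.\label{rho}
\end{equation}
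The implied constant depends on the data and on $X_0$. The first rate is attained for every $p$ and $\kappa$. In the second the exponent $2/3$ is optimal; we do not determine the best constant in place of $6$. The range of $p$ cannot be enlarged, because for each $p>2$ there are pairs of $2\times2$ matrices with more than one barycentre.

For $d_2$ the order $1/\kappa$ in \eqref{global} is also optimal. However, the convexity theorem suggests a second iteration,
\begin{equation}
Y_{k+1}=\Big[Y_k^{-1/2}+\beta^{-1/2}\Big(I-\sum_{j=1}^m w_j\,Y_k^{-1}\#A_j\Big)\Big]^{-2},\label{mirror2}
\end{equation}
whose error, measured by a Bregman divergence, contracts by $1-\kappa^{-1/2}$ from the first step on. There is a similar iteration for each $1\le p\le2$ (Theorem \ref{fast}).

Existence and uniqueness of barycentres are known for many distances of this kind; see \cite{ac,bgj,dlvv,pv}. Work on computing them has concentrated on $d_2$. In that case the iteration of \eqref{Fp} goes back to Knott and Smith \cite{ks} and R\"uschendorf and Uckelmann \cite{ru}, and we know of no earlier proof that it converges. \'Alvarez-Esteban et al.\ \cite{abcm} proved convergence for another map, the case $p=2$ of
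\begin{equation}
\widetilde F(X)=\big(X^{-p/4}F(X)^pX^{-p/4}\big)^{2/p}.\label{Ftilde}
\end{equation}
Linear rates for this map and its variants were obtained in \cite{cmrs,acgs}. The best dimension-free bound known to us for such a variant is that of Afham \cite{af}, with a number of steps of order $\kappa^{3/2}$ per digit of accuracy. The corresponding order for \eqref{mirror2} is $\kappa^{1/2}$. Recently Vuong and Osaka \cite{vo} and Sra \cite{sra} proved that $h_p$ is a metric for $1\le p\le2$, and Sra showed that the iterates of \eqref{Ftilde} converge linearly in that range. Our method bounds the asymptotic rate of this iteration too, and the bound is exact for $p=2$ (Theorem \ref{abcm}).

\section{Convexity and second derivatives}

We shall use four standard facts; see \cite{rb} for background.

\begin{itemize}
\item[(a)] Klein's principle. If $\sum_i\phi_i(x)\psi_i(y)\ge0$ for all eigenvalues $x$ of $X$ and $y$ of $Y$, then $\sum_i\tr\phi_i(X)\psi_i(Y)\ge0$.
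\item[(b)] In a basis where $X=\diag(x_1,\ldots,x_n)$, the derivative $D\phi(X)$ multiplies the $(i,l)$ entry by the divided difference $\phi^{[1]}(x_i,x_l)$. Hence $D^2(\tr\phi)(X)(H,H)=\sum(\phi')^{[1]}(x_i,x_l)|H_{il}|^2$.
\item[(c)] Epstein's theorem \cite{ep,cl}. For $0<p\le1$ and any matrix $M$, the function $X\mapsto\tr(MX^pM^*)^{1/p}$ is concave on $\PP$.
\item[(d)] The Araki-Lieb-Thirring inequality \cite{ar}. For $X,Y\in\PP$ and $t\ge1$ we have $\tr(XYX)^t\le\tr X^tY^tX^t$. In particular $h_p^2\ge d_1^2$ for $0\le p\le1$.
\end{itemize}

A linear map that acts as in (b), with a function $\mu(x,y)$ in place of $\phi^{[1]}$, will be said to have {\it multiplier} $\mu$ at $X$. Quotients of the form $0/0$ are defined by continuity. Since everything is homogeneous, we may take $\alpha=1$ in the proofs. We write $\gamma=\sqrt\kappa$.

Let $\cS_G$ be the map whose multiplier at $G\in\PP$ is
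\[
\sigma(x,y)=\frac{x^py-xy^p}{x^p-y^p}.
\]

\begin{prop}\label{derp}
Let $p>0$ and $G=\cG_p(X,A)$, and regard $\tr G$ as a function $g$ of $Z=X^{p/2}$. If $K$ is Hermitian and $Y=Z^{1/2}KZ^{1/2}$, then
\[
Dg(Z)(Y)=\frac1p\tr GK,\qquad D^2g(Z)(Y,Y)=-\frac1p\langle K,\cS_GK\rangle.
\]
For $1<p\le2$, the operator $\cS_G$ is an increasing concave function of $G$, and a convex function of $G^{-1}$.
\end{prop}

\begin{proof}
Since $Z^{1/2}A^{p/2}Z^{1/2}=G^p$, we have $g(Z+tY)=\tr(G^p+tG^{p/2}KG^{p/2})^{1/p}$. Both formulas follow from (b). Next,
\[
\sigma(1,y)=1-\frac{y-1}{y^p-1}=1-\Big(p\int_0^1(1-t+ty)^{p-1}dt\Big)^{-1}.
\]
For $1<p\le2$ this function is positive and operator monotone. By Loewner's integral representation \cite{ka}, there is a finite positive measure $\nu$ on $[0,1]$ with
\begin{equation}
\sigma(x,y)=\int\big((1-t)x^{-1}+ty^{-1}\big)^{-1}d\nu(t).\label{loewner}
\end{equation}
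So $\cS_G=\int((1-t)L_{G^{-1}}+tR_{G^{-1}})^{-1}d\nu(t)$, where $L$ and $R$ denote left and right multiplication. Harmonic means are increasing and jointly concave, and inversion is operator convex. This gives the last statement.
\end{proof}

\begin{prop}\label{der3}
Let $G=X\#A$, let $\dot G$ be its derivative with respect to $X$ in the direction $H$, and let $T$ be the gradient of $X\mapsto2\tr G$. With $N=GA^{-1}$ we have
\begin{gather}
N\dot G+\dot GN^*=H,\qquad TN+N^*T=2I,\label{lyap}\\
D^2\big(d_3^2(\cdot,A)\big)(X)(H,H)=2\tr T\dot GA^{-1}\dot G.\label{hess3}
\end{gather}
\end{prop}

\begin{proof}
Differentiate $GA^{-1}G=X$ twice along the line $X+tH$. This gives the first equation, and $N\ddot G+\ddot GN^*=-2\dot GA^{-1}\dot G$. Since $\tr TH=2\tr\dot G$, and $H\mapsto\dot G$ is a bijection, we have $\tr T(NV+VN^*)=2\tr V$ for all Hermitian $V$. This is the second equation. The choice $V=\ddot G$ gives \eqref{hess3}.
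\end{proof}

It will be useful to put
\begin{equation}
S=X^{1/2},\qquad C=(SA^{-1}S)^{1/2},\qquad\text{so that}\qquad N=SCS^{-1}.\label{SC}
\end{equation}
As $N$ has positive eigenvalues, the solution of $WN+N^*W=Q$ is $\int_0^\infty e^{-tN^*}Qe^{-tN}dt$. Thus $Q\ge0$ implies $W\ge0$.

Up to an affine term, $d^2(X,I)$ is the strictly convex function $\varphi(X)=-2\tr X^{1/2}$. The Bregman divergence of $\varphi$ is
\[
B(Y,X)=\varphi(Y)-\varphi(X)-D\varphi(X)(Y-X)=\tr\big(X^{-1/2}Y-2Y^{1/2}+X^{1/2}\big).
\]
For scalars this is $(\sqrt y-\sqrt x)^2/\sqrt x$. Since $(\sqrt x+\sqrt\lambda)^2/\sqrt x$ decreases on $[1,\lambda]$,
\begin{equation}
\frac{(y-x)^2}{x}\le(1+\sqrt\lambda)^2\,\frac{(\sqrt y-\sqrt x)^2}{\sqrt x}\qquad\text{for }x,y\in[1,\lambda].\label{scalar}
\end{equation}

\begin{thm}\label{convex}
Let $\alpha I\le A\le\beta I$.
\begin{itemize}
\item[(i)] The function $d^2(X,A)-\sqrt\alpha\,\varphi(X)$ is convex on $\PP$.
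\item[(ii)] If $1\le p\le2$, then $\sqrt\beta\,\varphi(X)-h_p^2(X,A)$ is convex on $\PP$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d=h_p$. By continuity we may assume $p>0$. The assertions are that
\begin{equation}
u=\tr\cG_p(X,A)-\sqrt\alpha\tr X^{1/2},\qquad v=\sqrt\beta\tr X^{1/2}-\tr\cG_p(X,A)\label{uv}
\end{equation}
are concave in $X$. Both are nonnegative, because $G=\cG_p(X,A)$ satisfies
\begin{equation}
(\alpha X)^{p/2}\le G^p\le(\beta X)^{p/2}.\label{Gp}
\end{equation}
A nonnegative concave function on $\PP$ is increasing, as one sees by restricting it to rays $X+tP$ with $P\ge0$. Also $X^t$ is operator concave for $0<t\le1$. So it is enough to prove concavity in the variable $X^t$, for one such $t$.

If $p\le1$, then $u$ is concave in $X^{1/2}$ by (c), since $\tr G=\tr(A^{p/4}X^{p/2}A^{p/4})^{1/p}$. If $p=1$, then $v$ is linear in $X^{1/2}$. If $1<p\le2$, then \eqref{Gp} and operator monotonicity give
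\begin{equation}
(\alpha X)^{1/2}\le G\le(\beta X)^{1/2}.\label{G}
\end{equation}
The outer terms are $\cG_p(X,\alpha I)$ and $\cG_p(X,\beta I)$. So Proposition \ref{derp} shows that $u$ and $v$ are concave in $X^{p/2}$.

Now let $d=d_3$ and $\alpha=1$. The matrix $J=S^{-1}N=CS^{-1}$ satisfies $J^*J=A^{-1}\le I$. Hence
\[
(T-S^{-1})N+N^*(T-S^{-1})=2I-J-J^*\ge0,
\]
and so $T\ge S^{-1}$. Put $U=J\dot G$. Then $H=SU+U^*S$ and $\dot GA^{-1}\dot G=U^*U$. Choose a basis with $S=\diag(s_1,\ldots,s_n)$. By the Cauchy-Schwarz inequality, \eqref{hess3} is at least
\[
2\tr S^{-1}U^*U=\sum_{i,l}\Big(\frac{|U_{il}|^2}{s_l}+\frac{|U_{li}|^2}{s_i}\Big)\ge\sum_{i,l}\frac{|H_{il}|^2}{s_is_l(s_i+s_l)}.
\]
By (b), the last sum is $D^2\varphi(X)(H,H)$.
\end{proof}

The constants are attained when $A$ is scalar. In particular $D^2f(X)(H,H)\ge\frac12\alpha^{1/2}\beta^{-3/2}\|H\|_2^2$ on $\cK$. For $d_2$, this consequence is due to Bhatia, Jain and Lim \cite{bjl}.

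The next estimate accounts for the exponent $2/3$ in \eqref{rho}.

\begin{thm}\label{twothirds}
Let $X\in\cK$ and $A\in\PP$. In the notation of Proposition \ref{der3},
\[
\tr THX^{-1}H\le6\kappa^{2/3}\tr T\dot GA^{-1}\dot G.
\]
\end{thm}

\begin{proof}
Let $\alpha=1$. Put $P=STS$ and $V=S^{-1}\dot GS^{-1}$. By \eqref{lyap} and \eqref{SC},
\begin{equation}
PC+CP=2X,\qquad CV+VC=S^{-1}HS^{-1},\qquad\tr T\dot GA^{-1}\dot G=\tr PVC^2V.\label{PV}
\end{equation}
Call the last quantity $\mathcal E$. Then $\mathcal E=\|P^{1/2}VC\|_2^2$, and $\tr THX^{-1}H=\|P^{1/2}(CV+VC)\|_2^2$. Since $(1+\sqrt2)^2<6$, it suffices to show that
\begin{equation}
\|P^{1/2}CV\|_2^2\le2\kappa^{2/3}\mathcal E.\label{goal}
\end{equation}

Choose a basis with $C=\diag(c_1,\ldots,c_n)$, so that $P_{il}=2X_{il}/(c_i+c_l)$. Let $R_t=(C^2+t^2)^{-1}$. The integrals
\[
\int_0^\infty\frac{ab\,dt}{(a^2+t^2)(b^2+t^2)}=\int_0^\infty\frac{t^2\,dt}{(a^2+t^2)(b^2+t^2)}=\frac{\pi}{2(a+b)}
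\]
give two representations of $P$:
\[
P=\frac4\pi\int_0^\infty CR_tXR_tC\,dt=\frac4\pi\int_0^\infty t^2R_tXR_t\,dt.
\]
Now $R_tXR_t\le\kappa t^{-4}I$. So for every $\tau>0$
\[
CPC-\tau^2P=\frac4\pi\int_0^\infty(t^2-\tau^2)CR_tXR_tC\,dt
\le\frac{4\kappa}\pi\int_\tau^\infty\frac{t^2-\tau^2}{t^4}\,dt\;C^2\le\frac\kappa\tau C^2,
\]
the last integral being $2/(3\tau)$. Evaluate this on the $l$th column of $V$, with $\tau=\kappa^{1/3}c_l$, and sum over $l$. The result is
\[
\|P^{1/2}CV\|_2^2\le\kappa^{2/3}\mathcal E+\kappa^{2/3}\sum_{i,l}\frac{c_i^2}{c_l}|V_{il}|^2.
\]
As $V$ is Hermitian, the last sum equals $\tr C^{-1}VC^2V$. Finally, $X\ge I$ and the first representation give $P\ge C^{-1}$. So this sum is at most $\mathcal E$, and \eqref{goal} follows.
\end{proof}

\section{Barycentres}

The map $F$ takes $\cK$ into itself. For $h_p$ this follows from \eqref{Gp}, and for $d_3$ it is shown in \cite{bgj}. When $X$ is fixed we abbreviate $F(X)$ to $F$.

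For $d=h_p$, let $\cM_X$ have the multiplier
\[
\mu(x,y)=\frac2p\,\frac{x^{p/2}-y^{p/2}}{(xy)^{p/4}(x-y)}
\]
at $X$. For $p=0$ this means $\cM_X=D\log(X)$. When $p>0$, a direction $H$ for $X$ corresponds to $K=\frac p2\cM_XH$ in Proposition \ref{derp}, and $Df(X)(H)=\frac2p\tr(X-F)K$. This, together with the computations for $d_4$ and $d_3$ in \cite[Section 3]{bgj}, gives
\begin{equation}
\nabla f(X)=\cM_X(X-F)\quad\text{for }h_p,\qquad
\nabla f(X)=X^{-1}(X^2-F^2)X^{-1}\quad\text{for }d_3.\label{grad}
\end{equation}
So the fixed points of $F$ are the critical points of $f$. We measure the size of one step by
\[
\Delta(X)=\|F^{1/2}-X^{1/2}\|_2^2\quad\text{for }h_p,\qquad
\Delta(X)=\|X^{-1/2}(F-X)\|_2^2\quad\text{for }d_3.
\]

\begin{lem}\label{descent}
Let $X,Y\in\PP$, $F=F(X)$ and $c=p/4$. For $h_p$ and for $d_3$, respectively,
\begin{align}
f(Y)&\le f(X)+\tr(Y-X)-\frac1c\re\tr(Y^cX^{-c}-I)F,\label{majp}\\
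f(Y)&\le f(X)+\tr(Y-X)+\tr F^2(Y^{-1}-X^{-1}).\label{maj3}
\end{align}
When $c=0$, the matrix $(Y^cX^{-c}-I)/c$ is read as $\log Y-\log X$. In all cases
\begin{equation}
f(X)-f(F(X))\ge\Delta(X).\label{decrease}
\end{equation}
\end{lem}

\begin{proof}
Let $0<p\le2$, $M=Y^cX^{-c}$ and $G_j=\cG_p(X,A_j)$. Then
\begin{equation}
\cG_p(Y,A_j)=(MG_j^pM^*)^{1/p}.\label{transport}
\end{equation}
Apply H\"older's inequality, with Schatten exponent $2/p\ge1$, to $MG_j=(MG_j^{p/2})G_j^{1-p/2}$. With the arithmetic-geometric mean inequality this gives
\[
\re\tr MG_j\le\frac p2\tr\cG_p(Y,A_j)+\Big(1-\frac p2\Big)\tr G_j.
\]
Averaging over $j$ we get \eqref{majp}. The case $p=0$ follows by taking limits. Now put $Y=F$. Then \eqref{decrease} is a consequence of (a) and
\[
x-y+\frac yc\big((y/x)^c-1\big)\ge x-y+y\log\frac yx\ge(\sqrt x-\sqrt y)^2.
\]

For $d_3$, note that $\tr X\#A=\tr(X^{-1}\#A^{-1})^{-1}$ is convex in $X^{-1}$, since $\#$ is concave and the trace of the inverse is convex and decreasing. By \eqref{grad}, the gradient of $2\sum w_j\tr X\#A_j$ with respect to $X^{-1}$ is $-F^2$. The tangent inequality is \eqref{maj3}, and $Y=F$ gives \eqref{decrease}.
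\end{proof}

By \eqref{decrease}, a point where $f$ is least on $\cK$ is a fixed point of $F$. Since $f$ is strictly convex, this point is the unique barycentre $X_*$, and $F$ has no other fixed point in $\PP$.

In the next lemma $\widetilde F$ is the map \eqref{Ftilde}, read as $\exp(2\log F(X)-\log X)$ when $p=0$. It is characterised by
\begin{equation}
\cG_p(X,\widetilde F(X))=F(X).\label{char}
\end{equation}
For $1\le p\le2$, the reverse inequality was obtained by the same substitution in \cite{vo}.

\begin{lem}\label{variance}
Let $d=h_p$ with $0\le p\le1$. For all $X,Y\in\PP$,
\[
f(Y)-f(X)\ge h_p^2(Y,\widetilde F(X))-h_p^2(X,\widetilde F(X)).
\]
In particular, $f(Y)-f(X_*)\ge h_p^2(Y,X_*)$.
\end{lem}

\begin{proof}
For $p>0$, \eqref{transport} and (c) give
\[
\tr F(Y)\le\tr(MF(X)^pM^*)^{1/p}=\tr\cG_p(Y,\widetilde F(X)).
\]
In view of \eqref{char} this is the first inequality, which persists as $p\to0$. For the second, note that $\widetilde F(X_*)=X_*$.
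\end{proof}

\begin{thm}\label{conv}
The inequality \eqref{global} holds for all $X\in\cK$. If $X_0\in\cK$, then
\[
\|X_k^{1/2}-X_*^{1/2}\|_2^2\le\sqrt\kappa\,\Big(1-\frac1{4\kappa}\Big)^k\big(f(X_0)-f(X_*)\big).
\]
For every $X_0\in\PP$ the sequence $X_k$ converges geometrically to $X_*$.
\end{thm}

\begin{proof}
Theorem \ref{convex} and (a) show that $f(X)-f(X_*)\ge\sqrt\alpha\,B(X,X_*)\ge\kappa^{-1/2}d_1^2(X,X_*)$. So the second statement follows from the first. The third follows on enlarging $\cK$ to contain $X_0$. By \eqref{decrease}, what remains to be proved is
\begin{equation}
f(X)-f(X_*)\le4\gamma^2\Delta,\qquad\text{where }X\in\cK,\ \Delta=\Delta(X).\label{PL}
\end{equation}
Let $\alpha=1$. There are three cases.

\smallskip
{\it The case $d=h_p$, $0\le p\le1$.} Use Lemma \ref{variance} with $Y=X_*$, then (d), and then \eqref{scalar} with (a). We get
\[
f(X)-f(X_*)\le\tr\big(X-2F+\widetilde F(X)\big)\le\tr(X-2F+F^2X^{-1})\le(1+\gamma)^2\Delta.
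\]

{\it The case $d=h_p$, $1<p\le2$.} The matrices $Z=X^{p/2}$ and $W=X_*^{p/2}$ have their spectra in $[1,\gamma^p]$. Put
\[
K=Z^{-1/2}(W-Z)Z^{-1/2},\qquad\eta=\|Z^{-1/2}(W-Z)\|_2,\qquad\psi(z)=z^{2/p}-2z^{1/p}.
\]
The proof of Theorem \ref{convex} shows that $f-\tr\psi(Z)$ is convex in $Z$. For $z\ge1$,
\[
\psi''(z)=\frac2{p^2}\big[(2-p)z^{2/p-2}+(p-1)z^{1/p-2}\big]\ge\frac2{p^2}z^{-3/2}=\frac4{p^2}(-2\sqrt z)''.
\]
So, by (a), the Bregman divergence of $\tr\psi$ at $(W,Z)$ is at least $4p^{-2}B(W,Z)$. Using \eqref{scalar} we obtain
\[
f(X)-f(X_*)\le\frac2p\tr(F-X)K-\frac{4\eta^2}{p^2(1+\gamma^{p/2})^2}.
\]
Let $E=F^{1/2}-X^{1/2}$. Then $F-X=E^2+EX^{1/2}+X^{1/2}E$. Since $K\le(\gamma^p-1)I$ and $\|KX^{1/2}\|_2\le\gamma^{1-p/2}\eta$,
\[
\tr(F-X)K\le(\gamma^p-1)\Delta+2\gamma^{1-p/2}\eta\sqrt\Delta.
\]
Maximising over $\eta$ gives
\[
f(X)-f(X_*)\le\Big[\frac2p(\gamma^p-1)+(\gamma+\gamma^{1-p/2})^2\Big]\Delta.
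\]
The first term in the bracket is at most $\gamma^2-1$. The second is at most $2\gamma^2+2\gamma\le3\gamma^2+1$.

\smallskip
{\it The case $d=d_3$.} Put $H=X_*-X$, $E=F-X$ and $\eta=\|X^{-1/2}H\|_2$. By \eqref{grad},
\[
-\nabla f(X)=X^{-1}E^2X^{-1}+X^{-1}E+EX^{-1}.
\]
Also $H\le(\gamma^2-1)X$. So Theorem \ref{convex} and \eqref{scalar} give
\[
f(X)-f(X_*)\le-\langle\nabla f(X),H\rangle-B(X_*,X)\le(\gamma^2-1)\Delta+2\eta\sqrt\Delta-\frac{\eta^2}{(1+\gamma)^2}.
\]
This is at most $2\gamma(\gamma+1)\Delta$, and \eqref{PL} is proved.
\end{proof}

For $d_2$, the number $1/(4\kappa)$ in \eqref{global} cannot be replaced by one of larger order; see Appendix \ref{examples}. One can do better by changing the measure of error, or the iteration. Let
\[
\mathcal D(Y|X)=\tr Y(\log Y-\log X)-\tr(Y-X).
\]
Part (ii) below combines Theorem \ref{convex} with the usual argument for relatively smooth convex functions \cite{bbt,lfn}.

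\begin{thm}\label{fast}
\begin{itemize}
\item[(i)] If $d=d_4$, then $\mathcal D(X_*|F(X))\le\frac12\mathcal D(X_*|X)$ for all $X\in\PP$.
\item[(ii)] Let $d=h_p$ with $1\le p\le2$. For any $Y_0\in\PP$ the sequence
\[
Y_{k+1}=\big(Y_k^{-1/2}+\beta^{-1/2}\nabla f(Y_k)\big)^{-2}
\]
is well defined, and
\[
B(X_*,Y_{k+1})+\frac{f(Y_{k+1})-f(X_*)}{\sqrt\beta}\le\big(1-\kappa^{-1/2}\big)B(X_*,Y_k).
\]
For $p=2$ this is the sequence \eqref{mirror2}.
\end{itemize}
\end{thm}

\begin{proof}
(i). We have $\log\cG_0(X_*,A_j)-\log\cG_0(X,A_j)=\frac12(\log X_*-\log X)$. So the joint convexity of relative entropy \cite[IX.6]{rb} gives
\[
\tr X_*(\log X_*-\log F(X))\le\tfrac12\tr X_*(\log X_*-\log X).
\]
The inequality $f(X)\ge f(X_*)$ says that $\tr(F(X)-X_*)\le\frac12\tr(X-X_*)$. Add the two.

(ii). Let $\chi=\sqrt\beta\,\varphi-f$. Since the function $v$ in \eqref{uv} is increasing, $-\nabla\chi\ge I$. So the matrix in parentheses is positive definite, and $\sqrt\beta\,\nabla\varphi(Y_{k+1})=\nabla\chi(Y_k)$. By Theorem \ref{convex}, the Bregman divergence of $\chi$ satisfies
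\[
0\le B_\chi\le(\sqrt\beta-\sqrt\alpha)B.
\]
The function $\Psi(Y)=f(Y)+B_\chi(Y,Y_k)$ differs from $\sqrt\beta\,\varphi$ by an affine function, and $Y_{k+1}$ is its critical point. Therefore
\begin{align*}
f(Y_{k+1})+\sqrt\beta\,B(X_*,Y_{k+1})&\le\Psi(Y_{k+1})+\sqrt\beta\,B(X_*,Y_{k+1})=\Psi(X_*)\\
&\le f(X_*)+(\sqrt\beta-\sqrt\alpha)B(X_*,Y_k).
\end{align*}
When $p=2$, \eqref{grad} reads $\nabla f(Y)=I-\sum w_j\,Y^{-1}\#A_j$.
\end{proof}

\section{Rates of convergence}

For $h_p$ let $\cM=\cM_{X_*}$, and for $d_3$ let $\cM H=X_*^{-1}H+HX_*^{-1}$. Differentiating \eqref{grad} at $X_*$ we get
\begin{equation}
\nabla^2f(X_*)=\cM\big(I-DF(X_*)\big).\label{hessF}
\end{equation}
So $DF(X_*)$ is self-adjoint for the inner product $\langle\cdot,\cM\,\cdot\rangle$ on Hermitian matrices, and the Rayleigh quotient of $I-DF(X_*)$ is
\[
\mathcal R(H)=\frac{D^2f(X_*)(H,H)}{\langle H,\cM H\rangle}.
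\]

\begin{lem}\label{local}
The spectral radius of $DF(X_*)$ is $\rho_0=1-\min\mathcal R$. If $\rho\ge\rho_0$ and $\rho>0$, then $\|X_k-X_*\|_2=O(\rho^k)$ for all $X_0\in\PP$. If $\rho_0>0$, then $\inf_k\rho_0^{-k}\|X_k-X_*\|_2>0$ for some $X_0\in\PP$.
\end{lem}

\begin{proof}
By Theorem \ref{convex}, $\mathcal R>0$. We show that $\mathcal R\le1$. For $X=X_*$, the two sides of \eqref{majp} or \eqref{maj3} agree at $Y=X$. So the second derivative of the right-hand side at this point dominates $D^2f(X_*)$. For \eqref{maj3} it equals $2\tr HX^{-1}H=\langle H,\cM H\rangle$. For \eqref{majp}, differentiate the identity $\tr X^{1-c}D(X^c)(H)=c\tr H$, with $\log X$ in place of $X^c/c$ when $c=0$. This shows that the second derivative has the multiplier
\[
\frac{x^c-y^c}{c(x-y)}\cdot\frac{x^{1-c}-y^{1-c}}{x-y}\le\frac{x^c-y^c}{c(x-y)}\cdot\frac{x^{-c}+y^{-c}}2=\mu(x,y),
\]
where we have used the convexity of $t^{-c}$. The first statement follows.

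Let $e_k$ be the norm of $X_k-X_*$ for the inner product above. Since $F$ is smooth, $e_{k+1}\le(\rho+be_k)e_k$ for some constant $b$. By Theorem \ref{conv}, $\sum e_k<\infty$. Hence $e_k=O(\rho^k)$.

Finally, let $X_0=X_*+\varepsilon H$, where $H$ is a unit eigenvector for $\rho_0$. For small $\varepsilon$ the same recursion gives $e_k\le2\varepsilon\rho_0^k$. Summing the quadratic remainders, we see that the component of $X_k-X_*$ along $H$ is $\rho_0^k(\varepsilon+O(\varepsilon^2))$, uniformly in $k$.
\end{proof}

The range $1<p\le2$ requires a scalar inequality. For $x,y\in[1,\gamma^2]$ put
\begin{gather*}
s=\tfrac12\big|\log(x/y)\big|,\qquad\theta=\frac{\sinh(p-1)s}{\sinh s},\qquad\xi(x)=1+\frac{(\sqrt x-1)(\gamma-\sqrt x)}\gamma,\\
\Gamma(x,y)=1-\theta+\theta\,\frac{\sigma\big(x/\xi(x),\,y/\xi(y)\big)}{\sigma(x,y)}.
\end{gather*}

\begin{lem}\label{Gamma}
If $1<p\le2$, then
\[
\Gamma(x,y)\ge\frac{2\cosh(ps/2)}{\gamma^{p/2}+\gamma^{-p/2}}\qquad\text{and}\qquad
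\Gamma(x,y)\ge1-(p-1)\Big(\frac{\gamma-1}{\gamma+1}\Big)^2.
\]
\end{lem}

We prove this in Appendix \ref{proofGamma}.

\begin{thm}\label{main}
Let $A_1,\ldots,A_m\in\cK$ and $X_0\in\PP$, and let $\rho$ be given by \eqref{rho}. Then
\[
\|X_k-X_*\|_2=O(\rho^k).
\]
For $h_p$, and for each $p\in[0,2]$ and $\kappa\ge1$, no smaller number $\rho$ has this property, even when $n=2$. For $d_3$, the exponent $2/3$ cannot be lowered, even when $n=3$.
\end{thm}

\begin{proof}
Write $X=X_*$ and take $\alpha=1$. By Lemma \ref{local} we have to show that $\mathcal R\ge1-\rho$.

For $d_3$, let $T_j$ be the matrix $T$ that belongs to $A_j$. Since $X$ is critical, $\sum w_jT_j=I$. Averaging the inequality of Theorem \ref{twothirds}, and using \eqref{hess3}, we get $\langle H,\cM H\rangle\le6\kappa^{2/3}D^2f(X)(H,H)$. An example with $\min\mathcal R=O(\kappa^{-2/3})$ is given in Appendix \ref{examples}.

Now let $d=h_p$. We compare $f$ with $f_0=h_p^2(\cdot,X)$, the objective function of the single matrix $X$. Its fixed point map is $F_0=\cG_p(\cdot,X)$. Differentiating $F_0(Y)^p=Y^cX^{2c}Y^c$, with $c=p/4$, we find that $DF_0(X)$ has the multiplier
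\begin{equation}
\frac{(x^c-y^c)(x^{3c}+y^{3c})}{x^{4c}-y^{4c}}=1-\frac1{(x/y)^c+(y/x)^c}=1-\frac1{2\cosh(ps/2)}.\label{single}
\end{equation}
For $p=0$ we have $DF_0(X)=\frac12I$, in agreement with this. Choose a basis with $X=\diag(x_1,\ldots,x_n)$, and let $s_{il}=\frac12|\log(x_i/x_l)|\le\log\gamma$. By \eqref{hessF},
\begin{equation}
D^2f_0(X)(H,H)=\sum_{i,l}\frac{\mu(x_i,x_l)|H_{il}|^2}{2\cosh(ps_{il}/2)}\ge(1-\rho)\langle H,\cM H\rangle.\label{f0}
\end{equation}
If $p\le1$, then Lemma \ref{variance} gives $D^2f(X)\ge D^2f_0(X)$, and so $\mathcal R\ge1-\rho$.

Let $1<p\le2$. Put $G_j=\cG_p(X,A_j)$ and $K=\frac p2\cM H$. As $X$ is a critical point of both $f$ and $f_0$, their second derivatives may be computed in the variable $X^{p/2}$. Proposition \ref{derp} gives
\begin{equation}
D^2(f-f_0)(X)(H,H)=\frac2p\Big\langle K,\Big(\sum_jw_j\cS_{G_j}-\cS_X\Big)K\Big\rangle.\label{diff}
\end{equation}
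We bound this below by the device used for the Kantorovich inequality. By \eqref{G}, the matrix $W_j=X^{-1/4}G_jX^{-1/4}$ has its spectrum in $[1,\gamma]$, and so $\gamma W_j^{-1}\le(1+\gamma)I-W_j$. The fixed point equation says that $\sum w_jW_j=X^{1/2}$. Hence
\[
\sum_jw_jG_j^{-1}\le\gamma^{-1}\big((1+\gamma)X^{-1/2}-I\big)=X^{-1}\xi(X).
\]
Since $\cS_G$ is convex and decreasing in $G^{-1}$, it follows that $\sum w_j\cS_{G_j}\ge\cS_{X\xi(X)^{-1}}$. The last operator acts entrywise in our basis. Further,
\[
\frac p2\,\mu(x,y)\,\sigma(x,y)=\frac{\sinh(ps/2)}{\sinh s}\cdot\frac{\sinh(p-1)s}{\sinh ps}=\frac\theta{2\cosh(ps/2)}.
\]
So \eqref{f0} and \eqref{diff} yield
\begin{equation}
D^2f(X)(H,H)\ge\sum_{i,l}\Gamma(x_i,x_l)\,\frac{\mu(x_i,x_l)|H_{il}|^2}{2\cosh(ps_{il}/2)}.\label{lower}
\end{equation}
The first inequality of Lemma \ref{Gamma} now gives $\mathcal R\ge1-\rho$.

Finally, let every $A_j$ be $\diag(\alpha,\beta)$. Then $F=F_0$, and by \eqref{single} $\rho$ is an eigenvalue of $DF(X_*)$. The last part of Lemma \ref{local} shows that $\rho$ cannot be decreased.
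\end{proof}

The estimate \eqref{lower} also applies to the iteration studied in \cite{abcm,sra}.

\begin{thm}\label{abcm}
Let $1<p\le2$ and $A_1,\ldots,A_m\in\cK$. The eigenvalues of $D\widetilde F(X_*)$ lie between $0$ and
\[
(p-1)\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^2.
\]
When $p=2$, the upper bound is attained for every $\kappa$, with $m=n=2$.
\end{thm}

\begin{proof}
Differentiate \eqref{char} at $X_*$, keeping in mind that $\cG_p(Y,Y)=Y$. This gives $I-DF=(I-DF_0)(I-D\widetilde F)$, and so $\nabla^2f=\nabla^2f_0\,(I-D\widetilde F)$ at $X_*$. Thus $I-D\widetilde F$ is self-adjoint for the form $D^2f_0$, with Rayleigh quotient $D^2f(H,H)/D^2f_0(H,H)$. This quotient is at most $1$, by \eqref{diff} and the concavity of $\cS_G$. The required lower bound for it follows from \eqref{lower} and the second inequality of Lemma \ref{Gamma}.

For $p=2$ take $\diag(1,\gamma^2)$ and $\diag(\gamma^2,1)$, with equal weights. Then $X_*=a^2I$ with $a=(1+\gamma)/2$, and $\sigma(x,y)=xy/(x+y)$. For off-diagonal $H$ the quotient is $\sigma(a,a\gamma)/\sigma(a^2,a^2)=4\gamma/(1+\gamma)^2$.
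\end{proof}

\appendix
\section{Proof of Lemma \ref{Gamma}}\label{proofGamma}

Let $q=p-1$. By the convexity of $\sinh$ on $[0,\infty)$, we have $0<\theta\le q\le1$. Also $1\le\xi\le(1+\gamma)^2/(4\gamma)$. As $\sigma$ is increasing and homogeneous, the second inequality follows.

For the first we may assume $x<y$, by symmetry and continuity. Let $\omega=y\,\partial_y\sigma(x,y)/\sigma(x,y)$. If $\sigma_t$ is the integrand in \eqref{loewner} and $\omega_t=t\sigma_t/y\in[0,1]$, then $\omega$ is the mean of $\omega_t$ for the probability measure $\sigma_t\,d\nu(t)/\sigma(x,y)$. By Jensen's inequality,
\[
\frac{\sigma(x/\xi(x),y/\xi(y))}{\sigma(x,y)}=\int\frac1{(1-\omega_t)\xi(x)+\omega_t\xi(y)}\,\frac{\sigma_t\,d\nu(t)}{\sigma(x,y)}\ge\frac1{1+\delta},
\]
where $\delta=(1-\omega)(\xi(x)-1)+\omega(\xi(y)-1)$. The arithmetic-geometric mean inequality and Bernoulli's inequality then give
\begin{equation}
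\Gamma(x,y)\ge(1+\delta)^{-\theta}\ge(1+\theta\delta/q)^{-q}.\label{A1}
\end{equation}

Next we estimate $\omega$. Since $\sigma(x,y)=x(1-e^{-2qs})/(1-e^{-2ps})$,
\[
\omega=\frac{qe^{-2qs}}{1-e^{-2qs}}-\frac{pe^{-2ps}}{1-e^{-2ps}}\le\frac{q(e^{-2qs}-e^{-2ps})}{1-e^{-2qs}}=\frac q\theta\,e^{-ps}.
\]
Here we have used the fact that $t/(1-e^{-2ts})$ increases with $t$. Put $\tau=e^s\in[1,\gamma]$ and $a=\sqrt x$, so that $\sqrt y=\tau a$. Then
\begin{align*}
\frac{\theta\delta}q&\le\xi(x)-1+\frac{\xi(y)-1}\tau=\frac{2(1+\gamma)a-(1+\tau)a^2}\gamma-\frac{1+\tau}\tau\\
&\le\frac{(1+\gamma)^2}{\gamma(1+\tau)}-\frac{1+\tau}\tau=\frac{\gamma+\gamma^{-1}-\tau-\tau^{-1}}{1+\tau}\le\frac{\gamma+\gamma^{-1}}{\tau+\tau^{-1}}-1.
\end{align*}
With $\ell=\log\gamma$, \eqref{A1} therefore gives $\Gamma(x,y)\ge(\cosh s/\cosh\ell)^q$.

Finally, let $r=p/2$. Then $r\le1$ and $r^2\ge q$. By the concavity of $\tanh$ we have $r\tanh rt\ge q\tanh t$ for $t\ge0$. Integration over $[s,\ell]$ gives $(\cosh s/\cosh\ell)^q\ge\cosh rs/\cosh r\ell$, which completes the proof.

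\section{Examples}\label{examples}

\subsection*{The exponent $2/3$ in Theorem \ref{main}}
Let $0<\varepsilon\le1/8$, and put
\[
X=\diag(1,\varepsilon,\varepsilon^3),\qquad t=\frac{24\varepsilon}{1+8\varepsilon},\qquad b=2-\frac{t(7+\varepsilon)}{12}.
\]
Take the weights $(\frac14,\frac14,\frac12)$ and $A_j=X^{1/2}C_j^{-2}X^{1/2}$, where
\[
C_{1,2}=\frac1t\begin{bmatrix}2&\pm1\\ \pm1&2\end{bmatrix}\oplus[1],\qquad C_3=\diag(1/b,\,12/t,\,1).
\]
Since $12\varepsilon\le t\le3/2$ and $1<b<2$, we have $\varepsilon^3I\le A_j\le4I$. So we may take $\kappa=4\varepsilon^{-3}$. The solutions of $P_jC_j+C_jP_j=2X$ are
\[
P_{1,2}=\frac t{12}\begin{bmatrix}7+\varepsilon&\mp2(1+\varepsilon)\\ \mp2(1+\varepsilon)&1+7\varepsilon\end{bmatrix}\oplus[\varepsilon^3],\qquad P_3=\diag(b,\,t\varepsilon/12,\,\varepsilon^3).
\]
They satisfy $\sum w_jP_j=X$. By \eqref{PV} this means $\sum w_jT_j=I$, and so $X$ is the barycentre for $d_3$.

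With $e_1,e_2,e_3$ the standard basis, let $H=X^{1/2}(e_2e_3^*+e_3e_2^*)X^{1/2}$. Then $\tr HX^{-1}H=\varepsilon+\varepsilon^3$. The matrices $V$ in \eqref{PV} are $V_j=y_je_3^*+e_3y_j^*$, where $y_j=(C_j+I)^{-1}e_2$. We have $\|y_j\|\le t$ and $\|C_jy_j\|\le1$, and $y_3$ is a multiple of $e_2$. Hence
\[
\tr P_jV_jC_j^2V_j=y_j^*P_jy_j+\varepsilon^3\|C_jy_j\|^2=O(\varepsilon^3).
\]
Thus $\mathcal R(H)=O(\varepsilon^2)=O(\kappa^{-2/3})$.

\subsection*{The order $1/\kappa$ in Theorem \ref{conv}}
Let $p=2$ and $\lambda\ge29$. Take equal weights and
\[
X=\diag(\lambda,1),\qquad T_\pm=\begin{bmatrix}1&\pm2\\ \pm2&5\end{bmatrix},\qquad A_\pm=T_\pm XT_\pm.
\]
Then $\det A_\pm=\lambda$ and $\tr A_\pm\le6\lambda$. So $X$ and $A_\pm$ lie between $\frac16I$ and $6\lambda I$, and we may take $\kappa=36\lambda$. Since $\cG_2(X,A_\pm)=X^{1/2}T_\pm X^{1/2}$, we have $F(X)=\diag(\lambda,5)$ and $\nabla f(X)=\diag(0,-4)$. By convexity, $f(X)-f(F(X))\le16$.

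On the other hand, $\tr Y-2\tr F(Y)$ differs from $f(Y)$ by a constant. It equals $-\lambda-9$ at $X$, and tends to $-4\lambda-25$ as $Y\to\diag(0,4\lambda+25)$. So $f(X)-f(X_*)\ge3\lambda$, and one step removes at most the fraction $192/\kappa$ of this excess.

\subsection*{Need for the condition $p\le2$}
Let $p>2$, and take $A_1=\diag(1,\varepsilon)$ and $A_2=\diag(\varepsilon,1)$ with equal weights and $0<\varepsilon<1$. By \eqref{Gp}, $f$ is coercive, and so it attains its minimum on the closure of $\PP$. Suppose $X$ is singular, and let $\Pi$ be the projection onto its kernel. On passing from $X$ to $X+t\Pi$, no eigenvalue of $A_j^{p/4}X^{p/2}A_j^{p/4}$ decreases, and for small $t$ the zero eigenvalues become at least $(\varepsilon t)^{p/2}$. So $f(X+t\Pi)-f(X)\le2t-2\sqrt{\varepsilon t}<0$ for small $t>0$. Hence all minimisers lie in $\PP$, and by Proposition \ref{derp} they are fixed points of $F$.

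The function $f$ is invariant under conjugation by $\diag(1,-1)$ and under the interchange of coordinates. A unique minimiser would therefore be scalar. On scalar matrices,
\[
\tr X-2\tr F(X)\ge-\tfrac12(1+\sqrt\varepsilon)^2.
\]
At $X=2^{-2/p}zz^*$, with $z=(1,1)^\top/\sqrt2$, the same expression is at most $-2^{-2/p}$, which is less than $-\frac12$. So for small $\varepsilon$ there are at least two barycentres.

\end{document}
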